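\documentclass{amsart}

\title[Gaps and dualities of ordered structures]{Gaps and finite dualities of ordered structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\BA}{\mathbf A}
\newcommand{\BB}{\mathbf B}
\newcommand{\BC}{\mathbf C}
\newcommand{\BD}{\mathbf D}
\newcommand{\BE}{\mathbf E}
\newcommand{\BF}{\mathbf F}
\newcommand{\BH}{\mathbf H}
\newcommand{\BK}{\mathbf K}
\newcommand{\BL}{\mathbf L}
\newcommand{\BM}{\mathbf M}
\newcommand{\BP}{\mathbf P}
\newcommand{\BS}{\mathbf S}
\newcommand{\BT}{\mathbf T}
\newcommand{\BX}{\mathbf X}
\newcommand{\BY}{\mathbf Y}
\newcommand{\CD}{\mathcal D}
\newcommand{\CF}{\mathcal F}

\begin{document}

\begin{abstract}
\noindent We characterize the gaps and the finite dualities in the homomorphism order of ordered graphs, and of ordered relational structures of any type. We show that every proper interval of this order contains a gap, and that both sides of a finite duality can be recognized by an algorithm.
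\end{abstract}

\maketitle

\section{Introduction}
An {\em ordered graph} is a finite graph whose vertices are linearly ordered. A {\em homomorphism} between ordered graphs is a map which preserves the edges and the relation $\leq$. We write $\BA \rightarrow \BB$ when such a map exists, and $\BA < \BB$ when moreover $\BB \not\rightarrow \BA$. A {\em gap} is a pair $\BA < \BB$ for which no $\BC$ satisfies $\BA < \BC < \BB$. A {\em finite duality} is a pair $(\CF,\CD)$ of finite families with the following property.
\begin{quote}
For every $\BA$, exactly one of two things happens: some member of $\CF$ maps to $\BA$, or $\BA$ maps to some member of $\CD$.
\end{quote}

These notions raise three basic problems in any homomorphism order.
\begin{itemize}
\item Which pairs $(\BA,\BB)$ are gaps?
\item Which families $\CD$ occur as the targets of a finite duality?
\item Which families $\CF$ occur as the obstructions of a finite duality?
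\end{itemize}
Without an order on the vertices, the answers are classical. Welzl \cite{welzl} proved that there are no gaps among undirected graphs with at least one edge. For relational structures, Ne\v{s}et\v{r}il and Tardif \cite{nt} showed that gaps correspond to dualities and that the obstructions are trees; this was extended to finite families in \cite{fnt}. The targets were characterized by Larose, Loten and Tardif \cite{llt}.

The ordered case was taken up by \v{C}ert\'{\i}k and Ne\v{s}et\v{r}il \cite{cn}. Let $\BM_k$ be the monotone matching, which consists of $k$ disjoint edges placed one after the other. They proved that the pairs $(\BM_k,\BK_k)$, where $\BK_k$ is complete, are essentially the only dualities with one obstruction and one target. They also showed that the upper core of a gap must have a component with fewer than three vertices, and they found gaps between consecutive monotone matchings and between certain graphs which differ by one isolated edge. These results leave the three problems above open.

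Here we solve all three, for ordered relational structures of an arbitrary type. A gap always arises by inserting isolated hyperedges, but their number is unbounded, even when the lower graph has three vertices. No proper interval of the order is dense. For dualities, we encode the ways of interleaving many ordered objects by words, and reduce each of the two problems to a test on finitely many explicit structures. It turns out that finite dualities are plentiful: every finite family of ordered matchings is a family of targets.

The next section collects definitions and elementary facts. Gaps are treated in Section~\ref{gaps}, targets in Section~\ref{targets} and obstruction sets in Section~\ref{obstructions}. Section~\ref{matchings} deals with matchings as targets, and with algorithms.

\section{Preliminaries}

\smallskip \noindent{\em Ordered structures.}
We fix a {\em type}, that is, a finite nonempty set of relation symbols with positive arities, and let $r$ be the largest arity. A {\em structure} $\BA$ consists of a finite nonempty linearly ordered set $V(\BA)$ of vertices and a relation $R(\BA)$ of the proper arity for each symbol $R$. We put $|\BA| = |V(\BA)|$. A {\em hyperedge} is a symbol $R$ together with a tuple in $R(\BA)$. Substructures need not be induced, and $\BA - e$ is obtained by deleting the hyperedge $e$ and keeping all vertices.

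A hyperedge is {\em isolated} if its entries are distinct and none of them occurs in another hyperedge. A {\em matching} is a structure whose hyperedges are all isolated. The {\em body} of $\BA$ consists of its non-isolated hyperedges and their vertices; it may be empty. We denote by $b(\BA)$ the number of hyperedges in the body. A vertex is {\em lone} if it occurs in no hyperedge.

\smallskip \noindent{\em Homomorphisms.}
A {\em homomorphism} $f: \BA \rightarrow \BB$ is a nondecreasing map from $V(\BA)$ to $V(\BB)$ which sends each $R(\BA)$ into $R(\BB)$. The images of the vertices and hyperedges form a substructure $f(\BA)$ of $\BB$, and we call $f$ {\em onto} if $f(\BA) = \BB$. An injective homomorphism sends non-isolated hyperedges to non-isolated hyperedges, so its existence implies $b(\BA) \leq b(\BB)$. If it is also onto, it is an isomorphism. Two structures are {\em equivalent} if each maps to the other. Deleting the lone vertices of a structure with at least one hyperedge gives an equivalent structure.

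A {\em core} is a structure which maps to none of its proper substructures. Every structure is equivalent to a substructure which is a core. A nondecreasing surjection of a finite chain to itself is the identity, hence the only endomorphism of a core is the identity. Consequently, equivalent cores are isomorphic, and if $\BA$ is a core and $\BB \rightarrow \BA$, then every homomorphism from $\BA$ to $\BB$ is injective.

Let $f: \BA \rightarrow \BB$ be a homomorphism. A {\em section of $f$ over the body} is a map $s$ from the vertices of the body of $\BB$ to $V(\BA)$ which preserves the hyperedges of the body and satisfies $f(s(x)) = x$.

\begin{lemma} \label{section}
If $f: \BA \rightarrow \BB$ is onto and has a section over the body, then $\BB \rightarrow \BA$.
\end{lemma}
\begin{proof}
Extend the section $s$ by choosing a preimage of each isolated hyperedge and of each lone vertex. These choices involve distinct vertices of $\BB$, so they do not conflict. The resulting map preserves all hyperedges. It is increasing, because $f$ is nondecreasing and $f \circ s$ is the identity.
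\end{proof}

\smallskip \noindent{\em Shuffles.}
A {\em shuffle} of structures $\BA_1, \ldots, \BA_n$ is their disjoint union, with a linear order which extends the order of each $\BA_i$. Suppose that homomorphisms $f_i: \BA_i \rightarrow \BB$ are given. We can then sort the vertices of the union first by their image in $\BB$, next by the index $i$, and last by the order of $\BA_i$. We call the result the {\em shuffle over $\BB$}. The union of the maps $f_i$ is a homomorphism from this shuffle to $\BB$.

For graphs, the following is the sparse incomparability lemma of \cite{cn}. The same argument works for every type.

\begin{lemma} \label{sparse}
For every structure $\BB$ and every $m \geq 1$ there is a matching $\BX$ with $\BX \rightarrow \BB$, such that $\BX \rightarrow \BY$ implies $\BB \rightarrow \BY$ whenever $|\BY| \leq m$.
\end{lemma}
\begin{proof}
Take one isolated hyperedge for each hyperedge of $\BB$ and one lone vertex for each vertex of $\BB$, and order their union so that the natural map to $\BB$ is nondecreasing. Let $\BX$ be the shuffle over $\BB$ of $m$ copies of this matching. The vertices of the $i$-th copy which lie over $x \in V(\BB)$ form a nonempty interval $I_{x,i}$ of $\BX$. A homomorphism from $\BX$ to $\BY$ is non-constant on at most $m-1$ of these disjoint intervals. So for some $i$ it is constant on every $I_{x,i}$, and then it induces a homomorphism from $\BB$ to $\BY$.
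\end{proof}

\smallskip \noindent{\em Ordered graphs.}
We view an ordered graph as a structure with one binary relation, in which every edge is listed as a pair $(x,y)$ with $x < y$. Let $\BL$ be the structure with vertices $1 < 2$ and the single hyperedge $(2,1)$. The ordered graphs are exactly the structures to which $\BL$ does not map. In particular, a structure which maps to an ordered graph is itself an ordered graph. Therefore a pair of ordered graphs is a gap among ordered graphs if and only if it is a gap among all structures. Likewise, $(\CF,\CD)$ is a duality among ordered graphs if and only if $(\CF \cup \{\BL\},\CD)$ is a duality among all structures. Thus all our results apply to ordered graphs.

\section{Gaps} \label{gaps}

The usual way to interpolate between unordered structures $\BA < \BB$ is to add to $\BA$ a sparse approximation of $\BB$ (see \cite{hn}, and \cite{cn} for ordered graphs). The next lemma describes what happens when this fails.

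\begin{lemma} \label{interpolate}
Let $\BA < \BB$, where $\BB$ is a core, and let $f: \BA \rightarrow \BB$ be a homomorphism. There is a structure $\BY$ such that $\BA < \BY \rightarrow \BB$ and $b(\BY) = b(\BA)$, and with the following property: if $\BB \rightarrow \BY$, then $b(\BB) \leq b(\BA)$ and $f$ has a section over the body.
\end{lemma}
\begin{proof}
Let $\BX$ be given by Lemma~\ref{sparse} for $\BB$ and $m = |\BA|$. Then $\BX \not\rightarrow \BA$. Let $\BY$ be the shuffle of $\BA$ and $\BX$ over $\BB$, and let $g: \BY \rightarrow \BB$ be the homomorphism which comes with it and extends $f$. We have $\BA < \BY$, and the body of $\BY$ is that of $\BA$.

If $s: \BB \rightarrow \BY$ is a homomorphism, then $g \circ s$ is the identity. Hence $s$ is injective, and it maps the body of $\BB$ into the body of $\BA$. Both conclusions follow.
\end{proof}

\begin{theorem} \label{gapthm}
Let $\BA < \BB$ be cores. Then $(\BA,\BB)$ is a gap if and only if
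\begin{itemize}
\item[(i)] there is an injective homomorphism from $\BA$ to $\BB$, and $b(\BA) = b(\BB)$;
\item[(ii)] for every hyperedge $e$ of $\BB$, if $\BA \rightarrow \BB - e$ then $\BB - e \rightarrow \BA$.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that $(\BA,\BB)$ is a gap. Since $\BB$ is a core, each of its proper substructures to which $\BA$ maps is equivalent to $\BA$. This gives (ii). Let $f: \BA \rightarrow \BB$ be a homomorphism, and let $\BY$ be given by Lemma~\ref{interpolate}. Since $\BA < \BY \rightarrow \BB$, we have $\BB \rightarrow \BY$. Thus $b(\BB) \leq b(\BA)$ and $f$ has a section over the body. By Lemma~\ref{section}, $f$ is not onto. So $f(\BA)$ is a proper substructure of $\BB$, and it maps to $\BA$. It follows that $f$ is injective, which also gives $b(\BA) \leq b(\BB)$. This proves (i).

Now suppose that (i) and (ii) hold. Since $\BB \not\rightarrow \BA$, the core $\BB$ has a hyperedge, and therefore has no lone vertices. The injective homomorphism in (i) is not onto, so $\BA$ has fewer hyperedges than $\BB$. Let $g: \BA \rightarrow \BC$ and $h: \BC \rightarrow \BB$ be homomorphisms, where $\BC \not\rightarrow \BA$. We must show that $\BB \rightarrow \BC$.

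If $h$ missed a hyperedge $e$, then (ii) would give $\BC \rightarrow \BB - e \rightarrow \BA$. Hence $h$ is onto. On the other hand $f = h \circ g$ misses some hyperedge $e$, by counting. By (ii) we have $\BB - e \rightarrow \BA$, so $f$ is injective. As $b(\BA) = b(\BB)$, it restricts to an isomorphism between the bodies of $\BA$ and $\BB$. Then $g \circ f^{-1}$ is a section of $h$ over the body, and $\BB \rightarrow \BC$ by Lemma~\ref{section}.
\end{proof}

When $\BA$ has a hyperedge, condition (i) says that $\BB$ is obtained from $\BA$ by inserting isolated hyperedges on new vertices. The following example shows that any number of them may be needed.

Let $\BP$ be the ordered graph with vertices $u < v < w$ and edges $uv$, $vw$. For an even $k \geq 4$, put $u = 0$, $v = k+1$, $w = 2k+3$. Let $\BH_k$ be obtained from $\BP$ by adding the edges $e_0 = (1,k)$ and $e_i = (x_i,y_i)$ for $1 \leq i \leq k$, where
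$$
x_i = i + \tfrac{3}{4}(-1)^i, \qquad y_i = k+1+i - \tfrac{3}{4}(-1)^i.
$$
For $1 \leq i < k$ the edges $e_i$ and $e_{i+1}$ are nested, while $x_i < x_j$ and $y_i < y_j$ whenever $j \geq i+2$. A homomorphism from $\BH_k$ to $\BP$ would fix $\BP$, and send $e_i$ and $e_{i+1}$ to the same edge for $1 \leq i < k$. It would also send $e_0$ to $uv$. Since $x_1 < 1$ and $x_k > k$, it would then send $e_1$ to $uv$ and $e_k$ to $vw$. Hence $\BH_k \not\rightarrow \BP$.

However, $\BH_k - e_j \rightarrow \BP$ for every $j$. For $j = 0$ we send every $e_i$ to $uv$. For $j \geq 1$ we send $e_i$ to $uv$ when $i < j$ and to $vw$ when $i > j$. The inclusion is the only homomorphism from $\BP$ to $\BH_k$. It follows that $\BH_k$ is a core, and that $(\BP,\BH_k)$ is a gap by Theorem~\ref{gapthm}. So $\BP$ is the lower end of infinitely many gaps.

In fact, gaps occur everywhere.

\begin{theorem}
Whenever $\BA < \BB$, there is a gap $(\BC,\BE)$ with $\BA \rightarrow \BC$ and $\BE \rightarrow \BB$.
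\end{theorem}
\begin{proof}
We may assume that $\BB$ is a core. Let $\BC$ be a core with $\BA \rightarrow \BC < \BB$ and with as few vertices as possible. Choose a homomorphism $f: \BC \rightarrow \BB$, taking it to be onto if this can be done, and let $\BY$ be given by Lemma~\ref{interpolate} for $f$. Let $\BE$ be a minimal substructure of $\BY$ with $\BC < \BE$. Then $\BE$ is a core, $\BE \rightarrow \BB$, and every proper substructure of $\BE$ to which $\BC$ maps is equivalent to $\BC$. In particular, $(\BC,\BE)$ satisfies condition (ii) of Theorem~\ref{gapthm}.

Let $g: \BC \rightarrow \BE$ be a homomorphism, and suppose that it is onto. It is not an isomorphism, so $|\BE| < |\BC|$. By the choice of $\BC$ we get $\BB \rightarrow \BE$, and the cores $\BB$ and $\BE$ are isomorphic. Thus $\BC$ can be mapped onto $\BB$, and so $f$ is onto. Also $\BB \rightarrow \BY$, so $f$ has a section over the body. Lemma~\ref{section} now gives $\BB \rightarrow \BC$, a contradiction.

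Therefore $g(\BC)$ is a proper substructure of $\BE$. It maps to $\BC$, so $g$ is injective, and $b(\BC) \leq b(\BE) \leq b(\BY) = b(\BC)$. This is condition (i).
\end{proof}

\section{Targets} \label{targets}

An {\em $(n,d)$-word} is a word over the alphabet $\{1, \ldots, n\}$ in which every letter occurs exactly $d$ times. Its {\em restriction} to a set of $k$ letters is the $(k,d)$-word obtained by erasing the other letters and renumbering the remaining ones in increasing order. A word is {\em homogeneous} if its restrictions to pairs of letters are all equal; their common value is its {\em pattern}. We write $|u|_i$ for the number of occurrences of $i$ in $u$. The first two parts of the next lemma are the standard extraction and stretching of indiscernibles, which go back to Ramsey \cite{ramsey}.

\begin{lemma} \label{words}
Let $d \geq 0$ and $n \geq 3$.
\begin{itemize}
\item[(a)] If $k$ is large enough, then every $(k,d)$-word has a homogeneous restriction to $n$ letters.
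\item[(b)] If $w$ is a homogeneous $(n,d)$-word, then for every $k \geq 2$ there is a unique homogeneous $(k,d)$-word $w_k$ with the same pattern. Every restriction of $w_k$ to $l \geq 2$ letters equals $w_l$.
\item[(c)] If $u$ is a prefix of a homogeneous $(n,d)$-word and $1 \leq a \leq d$, then $\{i : |u|_i \geq a\}$ is an initial or a final segment of $\{1, \ldots, n\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is Ramsey's theorem, with each pair of letters coloured by its restriction. For (b), the pattern prescribes the relative order of any two of the $kd$ occurrences of letters. Three occurrences involve at most three letters, so they are arranged like three occurrences in $w$. The prescribed relation is therefore a linear order, and the statement on restrictions follows from uniqueness. For (c), homogeneity implies that the $a$-th occurrences of $1, \ldots, n$ appear either in this order or in the reverse order.
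\end{proof}

Let $\BD$ be a structure with vertices $0 < 1 < \cdots < d$, and let $w$ be an $(n,d)$-word. We define a structure $\BT(\BD,w)$ whose vertices are the prefixes of $w$, ordered by length. Each letter $i$ gives a nondecreasing map $\pi_i: u \mapsto |u|_i$ from these prefixes to $V(\BD)$. A tuple $t$ of prefixes belongs to $R(\BT(\BD,w))$ if
$$
\pi_i(t) \in R(\BD) \mbox{ for all but at most one } i \in \{1, \ldots, n\}.
$$
In other words, $\BT(\BD,w)$ is a maximal chain in the one-tolerant $n$-th power of $\BD$. These powers were used in \cite{llt} to characterize unordered finite duality, and the proof below follows \cite{llt} in relating them to minimal obstructions. The additional point is that only homogeneous words matter, and that these can be pumped down to a fixed length.

\begin{theorem} \label{targetthm}
Let $\CD$ be a finite nonempty family of structures with at most $m$ vertices each, and let $N = m(rm+3)$. Then $\CD$ is the family of targets of a finite duality if and only if for every $\BD \in \CD$ and every homogeneous $(N,|\BD|-1)$-word $w$, the structure $\BT(\BD,w)$ maps to a member of $\CD$.
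\end{theorem}
\begin{proof}
Suppose that the condition holds. Let $\CF$ consist of the structures, up to isomorphism, which map to no member of $\CD$ and are minimal with this property under taking substructures. We have to show that $\CF$ is finite. Its members have no lone vertices, so it is enough to bound their number of hyperedges.

Let $\BF \in \CF$. For each hyperedge $e$, the structure $\BF - e$ maps to a member of $\CD$. If $\BF$ has at least $k|\CD|$ hyperedges, we find distinct hyperedges $e_1, \ldots, e_k$ and homomorphisms $\phi_i: \BF - e_i \rightarrow \BD$ to the same $\BD \in \CD$. Let $V(\BD) = \{0, \ldots, d\}$. The vectors $(\phi_1(x), \ldots, \phi_k(x))$ with $x \in V(\BF)$ form a chain in $\{0, \ldots, d\}^k$. We extend it to a maximal chain, and record which coordinate increases at each step. This gives a $(k,d)$-word, and a nondecreasing map $\psi$ from $V(\BF)$ to its prefixes such that $|\psi(x)|_i = \phi_i(x)$ for all $i$.

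If $k$ is large enough in terms of $m$ and $N$, this word has a homogeneous restriction $w$ to $N$ letters. Each hyperedge of $\BF$ is preserved by all but at most one of the maps $\phi_i$. Hence $\psi$ followed by the restriction is a homomorphism from $\BF$ to $\BT(\BD,w)$. Then $\BF$ maps to a member of $\CD$, which is impossible. This gives the required bound.

Conversely, let $(\CF,\CD)$ be a finite duality, and let $\BD$ and $w$ be as in the statement. Put $\BT_n = \BT(\BD,w_n)$, with $w_n$ as in Lemma~\ref{words}(b). Take $n > N$ larger than the number of hyperedges of every member of $\CF$. If some $\BF \in \CF$ mapped to $\BT_n$, then one of the maps $\pi_i$ would preserve all the hyperedges of its image, giving $\BF \rightarrow \BD$. Hence $\BT_n \rightarrow \BD'$ for some $\BD' \in \CD$. It remains to prove that for every $n > N$, a homomorphism $h: \BT_n \rightarrow \BD'$ yields a homomorphism $h': \BT_{n-1} \rightarrow \BD'$.

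Call a letter $i$ {\em marked} if $h(ui) \neq h(u)$ for some prefix $ui$ of $w_n$. There are at most $m-1$ marked letters, and $h(u)$ is determined by the numbers $|u|_i$ with $i$ marked. There are more than $m(rm+2)$ unmarked letters, and they form at most $m$ intervals of the alphabet. So one of these intervals, $J$, has at least $rm+3$ letters. For $j \in J$, erasing $j$ and renumbering defines a nondecreasing surjection $\epsilon_j$ from the prefixes of $w_n$ to those of $w_{n-1}$. The new number of a marked letter is the same for all $j \in J$. Therefore there is a single nondecreasing map $h'$ such that
$$
h = h' \circ \epsilon_j \mbox{ for all } j \in J.
$$

Let $t \in R(\BT_{n-1})$. By Lemma~\ref{words}(c), each entry $v$ of $t$ satisfies $|v|_i \neq |v|_{i+1}$ for fewer than $m$ values of $i$. The set $J \setminus \{\max J\}$, viewed as a set of letters of $w_{n-1}$, contains at least $rm+1$ pairs $i, i+1$. For one of these pairs we thus have $\pi_i(t) = \pi_{i+1}(t)$. This tuple lies in $R(\BD)$, since at most one letter is exceptional for $t$.

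Put $j = i+1$, and let $t'$ be any tuple of prefixes of $w_n$ with $\epsilon_j(t') = t$. The letters $j-1$ and $j+1$ of $w_n$ become $i$ and $i+1$, so $\pi_{j-1}(t') = \pi_{j+1}(t') \in R(\BD)$. By Lemma~\ref{words}(c), $\pi_j(t')$ is the same tuple. The projections of $t'$ other than $\pi_j(t')$ are those of $t$. Hence $t' \in R(\BT_n)$, and $h'(t) = h(t') \in R(\BD')$. So $h'$ is a homomorphism.
\end{proof}

Very small targets can fail the test. Every subgraph of $\BH_k$ with at most $k$ edges maps to the path $\BP$ of Section~\ref{gaps}, but $\BH_k$ does not. Thus $\{\BP\}$ is not the family of targets of a finite duality.

\section{Obstruction sets} \label{obstructions}

By Lemma~\ref{sparse}, the obstructions in a finite duality can always be replaced by matchings. In this respect matchings take over the role of the trees in \cite{nt}. But not every finite family of matchings is an obstruction set, and we now determine which families are.

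We call $\BX$ {\em $\CF$-free} if no member of $\CF$ maps to $\BX$. For a nonempty interval $I$ of a structure $\BF$, let $\BF/I$ be the image of $\BF$ obtained by contracting $I$ to one vertex $z$. A {\em tear} of $\BF$ is obtained from some $\BF/I$ by replacing $z$ with two consecutive vertices $z^- < z^+$, and changing each occurrence of $z$ in each hyperedge to either $z^-$ or $z^+$. A structure has finitely many tears. If a homomorphism from a tear of $\BF$ to $\BY$ identifies $z^-$ and $z^+$, then $\BF \rightarrow \BY$.

Let $\BS$ be a tear with $d$ vertices. An $(n,d)$-word $w$ describes a shuffle $\BS(w)$ of $n$ copies of $\BS$, in which the $a$-th occurrence of the letter $i$ is the $a$-th vertex of the $i$-th copy. Let $z_i^-$ and $z_i^+$ be the distinguished vertices of the $i$-th copy. We call $\BS(w)$ an {\em $n$-comb} of $\BF$ if $w$ is homogeneous and the intervals $[z_i^-,z_i^+]$ are pairwise disjoint.

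\begin{theorem} \label{obstructionthm}
Let $\CF$ be a finite family of structures with at most $s$ hyperedges each, where $s \geq 3$. Then $\CF$ is the obstruction set of a finite duality if and only if no $s$-comb of a member of $\CF$ is $\CF$-free.
\end{theorem}
\begin{proof}
Let $(\CF,\CD)$ be a finite duality, and suppose that $\BS(w)$ is an $\CF$-free $s$-comb of $\BF \in \CF$. By Lemma~\ref{words}(b), $\BS(w_n)$ is an $n$-comb for every $n \geq s$, and any $s$ of its hyperedges lie in a copy of $\BS(w)$. Lone vertices do not affect the existence of homomorphisms, so $\BS(w_n)$ is $\CF$-free as well. It therefore maps to some $\BD \in \CD$. If $n$ exceeds the size of every member of $\CD$, the homomorphism is constant on one of the $n$ disjoint intervals $[z_i^-,z_i^+]$. Then $\BF \rightarrow \BD$, a contradiction.

Conversely, suppose that no $s$-comb of a member of $\CF$ is $\CF$-free. Call an $\CF$-free structure $\BX$ {\em saturated} if $\BX/\{x,y\}$ is not $\CF$-free for any two consecutive vertices $x < y$. Let $\CD$ be the family of saturated structures, up to isomorphism. Every $\CF$-free structure maps to a member of $\CD$ by successive contractions, and no other structure does. It remains to bound the size of a saturated structure $\BX$.

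Let $x < y$ be consecutive in $\BX$, and let $g: \BF \rightarrow \BX/\{x,y\}$ be a homomorphism with $\BF \in \CF$. The preimage $I$ of the contracted vertex is an interval, and it is nonempty because $\BF \not\rightarrow \BX$. So $g$ factors through $\BF/I$. For each hyperedge of $\BF/I$, we lift its image to a hyperedge of $\BX$. We change each occurrence of $z$ to $z^-$ or $z^+$, according as the lift has $x$ or $y$ in that position. This gives a tear of $\BF$, with a homomorphism to $\BX$ which sends $z^-$ to $x$ and $z^+$ to $y$.

If $\BX$ is large, we obtain the same tear for many pairwise disjoint pairs $\{x,y\}$. Take the shuffle of these copies over $\BX$. Its intervals $[z_i^-,z_i^+]$ are pairwise disjoint, since they are mapped into disjoint pairs. By Lemma~\ref{words}(a), some $s$ of the copies form an $s$-comb. This comb maps to $\BX$, so it is $\CF$-free, contrary to our assumption.
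\end{proof}

For instance, the monotone matchings are combs of $\BL$. This explains why an obstruction set for ordered graphs must have a member which maps to a monotone matching, as in the dualities $(\BM_k,\BK_k)$ of \cite{cn}.

Other combs impose further conditions. Consider ordered graphs with red and blue edges. Let $\CF$ consist of the two colourings of $\BL$, the four colourings of $\BM_2$, and the matching with a red edge $(1,4)$ and a blue edge $(2,3)$. Take the edges $(i,2n+i)$ for $1 \leq i \leq 2n$, blue for odd $i$ and red for even $i$. They form an $n$-comb of the last matching, with $z_j^- = 2j-1$ and $z_j^+ = 2j$. Any two of these edges cross, so the comb is $\CF$-free. Hence $\CF$ is not the obstruction set of a finite duality.

\section{Construction and recognition of dualities} \label{matchings}

Matchings behave better as targets than as obstructions: on that side no condition is needed.

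\begin{theorem}
Let $\CD$ be a finite nonempty family of matchings with at most $k$ hyperedges each. Then there is a finite duality $(\CF,\CD)$ in which every member of $\CF$ has at most $k+2$ hyperedges.
\end{theorem}
\begin{proof}
By Lemma~\ref{section}, a structure which maps to a matching is equivalent to its image. So every homomorphism from a core to a matching is injective. Also, if a structure maps to a member of $\CD$, then its core is a matching with at most $k$ hyperedges.

Suppose that every substructure of $\BX$ with at most $k+2$ hyperedges maps to a member of $\CD$. It suffices to show that $\BX$ does too. We may assume that $\BX$ has a hyperedge and no lone vertices. Among the substructures of $\BX$ which are cores with at most $k$ hyperedges, let $\BC$ have the most hyperedges. Then $\BC$ maps to a member of $\CD$, and it is a matching with at least one hyperedge. We prove that $\BX \rightarrow \BC$.

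Let $e$ and $e'$ be hyperedges of $\BX$, and let $\BC + e + e'$ be obtained by adding them and their vertices to $\BC$. Its core $\BC'$ is a matching with at most $k$ hyperedges, and is a substructure of $\BX$. A homomorphism from $\BC$ to $\BC'$ is injective, so it is an isomorphism by the choice of $\BC$. Hence $\BC + e + e' \rightarrow \BC$.

Next, there is only one homomorphism from $\BC + e$ to $\BC$. Suppose that $g$ and $g'$ are two different ones. Both are the identity on $\BC$, so $g(e)$ and $g'(e)$ are distinct, hence disjoint, hyperedges of $\BC$. For each entry $x$ of $e$, the vertices $g(x)$ and $g'(x)$ are consecutive in $\BC$, because a vertex between them would be both smaller and larger than $x$. Moving $g'(e)$ onto $g(e)$ and fixing all other vertices is then an endomorphism of $\BC$. This is impossible in a core.

Let $g_e$ be the unique homomorphism from $\BC + e$ to $\BC$. Any two maps $g_e$ and $g_{e'}$ are restrictions of one homomorphism defined on $\BC + e + e'$. So the union of all the $g_e$ is well defined and nondecreasing, and it is a homomorphism from $\BX$ to $\BC$.
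\end{proof}

Thus there are many finite dualities of ordered graphs besides the pairs $(\BM_k,\BK_k)$, even with a single target.

All three characterizations are effective. Theorem~\ref{gapthm} only involves homomorphisms between $\BA$ and substructures of $\BB$. For a fixed type, the structures $\BT(\BD,w)$ in Theorem~\ref{targetthm} and the combs in Theorem~\ref{obstructionthm} have size polynomial in the input. Each of the two criteria says that for every such structure a certain homomorphism exists. Hence the problems of recognizing targets and of recognizing obstruction sets both lie in $\Pi_2^p$. We have not determined their exact complexity.

\begin{thebibliography}{99}

\bibitem{cn} M. \v{C}ert\'{\i}k, J. Ne\v{s}et\v{r}il, Duality, $\chi^<$-boundedness and order density of ordered graphs, arXiv:2310.00852.

\bibitem{fnt} J. Foniok, J. Ne\v{s}et\v{r}il, C. Tardif, Generalised dualities and maximal finite antichains in the homomorphism order of relational structures, {\sl European J. Combin.} {\bf 29} (2008), 881--899.

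\bibitem{hn} P. Hell, J. Ne\v{s}et\v{r}il, {\it Graphs and Homomorphisms}, Oxford University Press, Oxford, 2004.

\bibitem{llt} B. Larose, C. Loten, C. Tardif, A characterisation of first-order constraint satisfaction problems, {\sl Log. Methods Comput. Sci.} {\bf 3} (4) (2007), paper 4:6.

\bibitem{nt} J. Ne\v{s}et\v{r}il, C. Tardif, Duality theorems for finite structures (characterising gaps and good characterisations), {\sl J. Combin. Theory} (B) {\bf 80} (2000), 80--97.

\bibitem{ramsey} F. P. Ramsey, On a problem of formal logic, {\sl Proc. London Math. Soc.} (2) {\bf 30} (1930), 264--286.

\bibitem{welzl} E. Welzl, Color-families are dense, {\sl Theoret. Comput. Sci.} {\bf 17} (1982), 29--41.

\end{thebibliography}
\end{document}
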